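\documentclass{article}
\usepackage{amsmath,amssymb}
\def\mR{{\mathbb R}}
\def\fg{{\mathfrak g}}

\newtheorem{teor}{Theorem}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{cor}[teor]{Corollary}

\begin{document}
\begin{center}
{\Large A short proof of the existence of light-like homogeneous geodesics
in even dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
Du\v sek proved that a light-like homogeneous geodesic passes through each
point of a homogeneous Lorentzian manifold of even dimension. His proof builds
a tangent vector field on the sphere of light-like directions and appeals to the
hairy ball theorem. Here a short self-contained proof is given, which uses only
the Killing equation and one application of Stokes' formula. The same
calculation yields a light-like or timelike homogeneous geodesic in every
dimension. The method is illustrated on Lie groups for which it reduces to
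finding a real eigenvalue of a matrix.
\end{abstract}
\bigskip

\noindent
{\bf MSClassification:} 53C22, 53C30, 53C50

\section{Introduction}
A pseudo-Riemannian manifold $(M,g)$ is {\it homogeneous} if some connected Lie
group $G$ of its isometries is transitive. Each element of the Lie algebra $\fg$
generates a complete Killing vector field, and the values of these fields fill
every tangent space. An orbit $\gamma(t)$ of a one-parameter subgroup of $G$ is a
{\it homogeneous geodesic} if $\dot\gamma\neq0$ and
\[
\nabla_{\dot\gamma}\dot\gamma=k\,\dot\gamma
\]
for a constant $k\in\mR$. An affine parameter is then $t$ for $k=0$ and $e^{kt}$
for $k\neq0$.

Kowalski and Szenthe \cite{KS} established the existence of homogeneous
geodesics in the Riemannian case. Du\v sek \cite{D1} extended their result to
all homogeneous affine manifolds. He used the affine method of \cite{DKV}, which
works directly with Killing vector fields and needs no reductive decomposition.

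These results do not specify the causal character of the geodesic. The
light-like case is the one needed for Penrose limits. Philip \cite{P} observed
that light-like homogeneous geodesics occur in all four-dimensional Lorentzian
spaces of Komrakov's list, whereas Calvaruso and Marinosci \cite{CM} found
three-dimensional Lorentzian Lie groups without them. Du\v sek \cite{D2} then
proved that they always exist in even dimension. His proof is the only earlier
one known to us. He corrects the acceleration of each light-like orbit by a
multiple of its velocity, checks that this defines a tangent vector field on a
sphere, and obtains a zero of this field from the hairy ball theorem.

In the present paper we keep the setting of \cite{D2}, including the observation
that acceleration and velocity are orthogonal. We use this observation to discard
the time component of the geodesic equation. What remains is an eigenvector
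equation $F(u)=ku$ in a space of odd dimension, and its solvability follows from
the sign of one integral. No tangent vector field is constructed, and no theorem
on vector fields, mapping degree or the Euler characteristic is quoted.

The integral argument is classical. It is the proof of the Poincar\'e--Brouwer
``hedgehog'' theorem \cite[\S3]{De}, written with Kronecker's integral in place
of the degree; see \cite{B} for this use of Stokes' formula. Thus the obstruction
is the one that also underlies the hairy ball theorem, and the gain over
\cite{D2} is in length and prerequisites. In addition, $F$ is defined inside the
light cone as well, so the same integral gives a causal homogeneous geodesic in
any dimension. We have not found this last statement in the literature.

\section{The main result}
Let $(M,g)$ be a homogeneous Lorentzian manifold of dimension $n=m+1\geq2$, with
Levi-Civita connection $\nabla$. Fix $p\in M$ and write $\langle\,,\rangle=g_p$.
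Take any Killing vector fields $K_1,\dots,K_n$ whose values at $p$ form a basis
of $T_pM$. For $X=\sum x^iK_i(p)$, let $X^*=\sum x^iK_i$, let $\gamma_X$ be the
integral curve of $X^*$ starting at $p$, and put
\[
Y_X=\nabla_{X^*}X^*\big|_p=\sum_{i,j}x^ix^j\,\nabla_{K_i}K_j\big|_p .
\]
Choose $T\in T_pM$ with $\langle T,T\rangle=-1$ and identify $T^\perp$ with the
Euclidean space $\mR^m$, whose unit sphere we denote by $S$. The vector $u+T$ is
light-like exactly for $u\in S$. Define the polynomial map
$F\colon\mR^m\to\mR^m$ by
\[
F(u)=\mbox{the component of $Y_{u+T}$ in $T^\perp$}.
\]

\begin{prop}
\label{p1}
Let $X=u+T$ and $F(u)=ku$, where $u\in S$ or $k=0$. Then
\begin{equation}
\label{geo}
\nabla_{X^*}X^*=k\,X^*\quad\mbox{along }\gamma_X .
\end{equation}
\end{prop}
{\it Proof.}
By the Killing equation, $\nabla X^*$ is skew-symmetric, so
$\langle Y_X,X\rangle=0$. Also $k\langle X,X\rangle=0$. Hence $Y_X-kX$ is a
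multiple of $T$ which is orthogonal to $X$. As $\langle T,X\rangle=-1$, it is
zero. The flow of $X^*$ preserves both $\nabla$ and $X^*$, and so it preserves
the field $\nabla_{X^*}X^*-kX^*$. This field vanishes at $p$, hence along
$\gamma_X$.
\hfill$\square$

\begin{teor}[Du\v sek \cite{D2}]
\label{t1}
If $n$ is even, then {\rm(\ref{geo})} holds for some light-like vector
$X\in T_pM$ and some constant $k\in\mR$.
\end{teor}
{\it Proof.}
By Proposition \ref{p1}, it suffices to find $u\in S$ with $F(u)\in\mR u$.
Suppose that there is none. Then $m\geq2$, and
\[
f_\theta(u)=\cos\theta\cdot u+\sin\theta\cdot F(u)\neq0
\qquad\mbox{for all }(\theta,u)\in[0,\pi]\times S .
\]
On $\mR^m\setminus\{0\}$ consider the solid angle form
\[
\omega_z(v_1,\dots,v_{m-1})=|z|^{-m}\det(z,v_1,\dots,v_{m-1}).
\]
It restricts to the volume form of $S$, and it is closed because
${\rm div}(|z|^{-m}z)=m|z|^{-m}-m|z|^{-m}=0$. Stokes' formula on the cylinder
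$[0,\theta]\times S$ therefore gives
\begin{equation}
\label{int}
\int_S f_\theta^*\omega=\int_S f_0^*\omega={\rm vol}(S),
\qquad 0\leq\theta\leq\pi .
\end{equation}
Since $f_\pi(u)=-u$, the left-hand side equals $(-1)^m\,{\rm vol}(S)$ for
$\theta=\pi$. This is a contradiction, because $m=n-1$ is odd.
\hfill$\square$

\begin{cor}
\label{c1}
Each point of a homogeneous Lorentzian manifold of even dimension lies on a
light-like homogeneous geodesic. It can be chosen as an orbit of a one-parameter
subgroup of any given transitive Lie group $G$ of isometries.
\end{cor}
{\it Proof.}
Take the fields $K_i$ generated by elements of $\fg$, and take $X$ from Theorem
\ref{t1}. Then $\gamma_X$ is an orbit of a one-parameter subgroup of $G$, and it
is a geodesic by (\ref{geo}). Its tangent vectors are images of $X$ under
isometries, so they are light-like.
\hfill$\square$

\medskip
This completes the proof of the main result. The parity of $n$ was used only at
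$\theta=\pi$. The value $\theta=\pi/2$ gives information in all dimensions.

\begin{cor}
\label{c2}
Each point of a homogeneous Lorentzian manifold lies on a homogeneous geodesic
which is light-like or timelike.
\end{cor}
{\it Proof.}
Choose the $K_i$ as in Corollary \ref{c1}. If $F(u)\in\mR u$ for some $u\in S$,
Proposition \ref{p1} gives a light-like homogeneous geodesic. Otherwise
(\ref{int}) holds, and so $\int_SF^*\omega\neq0$. If $F$ had no zero in the
closed unit ball, then $F^*\omega$ would be a closed form on this ball and the
integral would vanish by Stokes' formula. Hence $F(u)=0$ for some $u$ in the
ball, and $u\notin S$. Proposition \ref{p1} with $k=0$ now applies to the
timelike vector $u+T$.
\hfill$\square$

\section{Invariant metric on a Lie group}
Let $M=G$ be a Lie group with a left-invariant Lorentzian metric, let $p$ be the
identity, and let the fields $K_i$ generate left translations. The curve
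$\gamma_X(t)=\exp(tX)$ is also an integral curve of the left-invariant field
determined by $X$. Its acceleration $Y_X$ is therefore given by the Koszul
formula for left-invariant fields, and we obtain
\begin{equation}
\label{kos}
\langle F(u),v\rangle=\langle[v,u+T],\,u+T\rangle,\qquad u,v\in T^\perp .
\end{equation}
Every light-like vector is proportional to some $X=u+T$ with $u\in S$, and
$Y_X=kX$ implies $F(u)=ku$. Together with Proposition \ref{p1}, this shows that
the light-like one-parameter subgroups which are geodesics correspond exactly to
the solutions of $F(u)=ku$ on $S$.

First we take the example from \cite{CM} which is treated in \cite{D2}. The Lie
algebra of $E(1,1)$ has a pseudo-orthonormal basis $E_1,E_2,T$ with
\[
[E_1,T]=0,\qquad [E_2,E_1]=2T,\qquad [E_2,T]=\tfrac12E_1 .
\]
Formula (\ref{kos}) gives $F(u^1,u^2)=(2u^2,-\tfrac32u^1)$. This linear map has
eigenvalues $\pm i\sqrt3$, so no light-like one-parameter subgroup is a geodesic.
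The zero $u=0$ gives the timelike geodesic $\exp(tT)$, in agreement with
Corollary \ref{c2}.

Now let $D$ be an arbitrary real $m\times m$ matrix. Consider the Lie algebra
$\fg=\mR^m\oplus\mR T$ with
\[
[u,v]=0,\qquad [v,T]=D^{\top}v,\qquad u,v\in\mR^m,
\]
and with the scalar product of Section 2. Formula (\ref{kos}) gives $F(u)=Du$.
For the corresponding groups, Theorem \ref{t1} says precisely that a real matrix
of odd order has a real eigenvalue. The sign $(-1)^m$ in its proof is the one by
which $\det(\cos\theta\cdot I+\sin\theta\cdot D)$ changes between $\theta=0$ and
$\theta=\pi$. For even $m\geq2$ we can choose $D$ without real eigenvalues, and
then no light-like one-parameter subgroup of $G$ is a geodesic. Hence Theorem
\ref{t1}, in which the fields $K_i$ are prescribed, fails in every odd dimension
$n\geq3$.

\end{document}
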